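\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[MOLS]{A two-factor product construction for mutually\\ orthogonal latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(n)$ be the largest number of mutually orthogonal latin squares of order $n$. Dukes and Ling showed that a product of three factors can gain one square over the Kronecker product. We show that two factors suffice: if $2\le a\le b$ and $b\ne a+1$, then $N(ab)\ge\min\{N(a)+1,N(b)\}$. For $a\ne 2,6$, each further factor gains another square. The technique is to relabel two groups of a transversal design and then resolve the product in two directions at once. It follows that MacNeish's bound is exceeded at every order which is neither a prime power nor a product of two consecutive prime powers. For instance, $N(77)\ge 7$, $N(99)\ge 9$ and $N(143)\ge 11$.
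\end{abstract}

\maketitle

\section{Introduction}

A \emph{latin square} of \emph{order} $n$ is an $n\times n$ array on $n$ symbols in which each symbol appears once per row and once per column. Two such squares are \emph{orthogonal} if each ordered pair of symbols arises from exactly one cell. We write $N(n)$ for the largest size of a family of \emph{mutually orthogonal latin squares}, or MOLS, of order $n$.

Finite fields give $N(q)=q-1$ for prime powers $q$, and the Kronecker product gives $N(ab)\ge\min\{N(a),N(b)\}$. Together these prove the following classical bound.

\begin{thm}[MacNeish, \cite{MacNeish}]
If $q_1<\dots<q_t$ are powers of distinct primes, then $N(q_1\cdots q_t)\ge q_1-1$.
\end{thm}

MacNeish conjectured that equality always holds. Bose, Shrikhande and Parker \cite{BSP} refuted this for every $n\equiv 2\pmod 4$ beyond $6$, by proving that $N(n)\ge 2$ for $n\ne 2,6$. Moreover $N(n)\to\infty$ \cite{CES}, and indeed $N(n)\ge n^{1/14.8}$ for large $n$ \cite{Beth}. These results do not help when the prime power factors of $n$ are few and of comparable size. Such orders have mostly been improved one at a time; see \cite{Handbook}, and \cite{AJS,Rosin} for recent work.

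The closest general results come from a construction of Rees \cite{Rees-prod,Rees-ttd}, which gains one square in the product of $a$ and $b$ when $a$ divides $b$. By applying it twice, Dukes and Ling replaced the divisibility condition with a third factor.

\begin{thm}[Dukes and Ling, \cite{DL}]
\label{DL}
If $a\le b\le c$, then $N(abc)\ge\min\{N(a)+1,N(b),N(c)\}$.
\end{thm}

Our main result, Theorem~\ref{main}, needs neither divisibility nor a third factor. It gives
\begin{equation}
\label{two}
N(ab)\ge\min\{N(a)+1,N(b)\}\qquad\text{whenever } 2\le a\le b \text{ and } b\ne a+1 .
\end{equation}
Theorem~\ref{DL} follows on replacing $b$ by $bc$. We also show that a third factor is worth a second square, and so on. The case $b=a+1$ of \eqref{two} is false for $a=2$, and we leave it open in general.

\section{Transversal Designs and Resolvability}

We describe a \emph{transversal design} TD$(k,n)$ as a set $X$ of $n^2$ \emph{blocks} together with $k$ maps from $X$ to $n$-element sets, called \emph{groups}. Any two of the maps must be \emph{orthogonal}, meaning that each pair of values is taken on exactly one block. A TD$(k,n)$ is equivalent to $k-2$ MOLS of order $n$. The level sets of any one map \emph{resolve} the design given by the other maps into \emph{parallel classes}. So gaining a square amounts to finding a resolution.

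In the direct product, each block of a resolvable TD$(k,b)$ is replaced by a copy of a TD$(k,a)$. Following Rees, we let the labelling of this copy depend on the parallel class $y$ containing the block. We relabel only two groups. The resolution problem then no longer depends on $k$ or on the given designs, and it takes the following form.

Let $|A|=a$ and $|Y|=b$. An $(a,b)$-\emph{scheme} consists of permutations $\pi_y,\rho_y$ of $A$, for $y\in Y$, and a partition of the triples $(y,u,v)\in Y\times A\times A$ into $ab$ \emph{classes} of size $a$, such that on each class
\begin{itemize}
\item[(S1)] one of $u,v$ is constant and the other takes every value in $A$;
\item[(S2)] each of $\pi_y(u)$ and $\rho_y(v)$ takes every value in $A$.
\end{itemize}

For example, take $A=Y=\Z_a$, $\pi_y(u)=u$ and $\rho_y(v)=v+y$, with classes $\{(y,y+w,v):y\in Y\}$ for $v,w\in A$. This $(a,a)$-scheme is essentially Rees's construction, and $v$ is constant on all its classes. The new feature below is that both alternatives in (S1) are used.

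\begin{cons}
\label{product}
Let $k\ge 2$. Suppose there is a TD$(k,a)$ and, for $j=1,\dots,t$, a TD$(k+t,b_j)$ and an $(a,b_j)$-scheme. Then there is a TD$(k+t,ab_1\cdots b_t)$.
\end{cons}

\begin{proof}
Let the TD$(k,a)$ have block set $Z$ and maps $L_1,\dots,L_k$ onto $A$. Let the TD$(k+t,b_j)$ have block set $X_j$ and maps $M_{j,1},\dots,M_{j,k+t}$ onto the index set of the $j$th scheme. The new blocks are the tuples $(z,x_1,\dots,x_t)\in Z\times X_1\times\dots\times X_t$. For such a tuple put $u_0=L_1(z)$, $v_0=L_2(z)$ and
$$y_j=M_{j,k+j}(x_j),\qquad u_j=\pi_{y_j}(u_{j-1}),\qquad v_j=\rho_{y_j}(v_{j-1}),$$
where the permutations are those of the $j$th scheme. Let $P_j$ be the class of that scheme containing $(y_j,u_{j-1},v_{j-1})$. Writing $M_i=(M_{1,i}(x_1),\dots,M_{t,i}(x_t))$, define
\begin{gather*}
f_1=(u_t,M_1),\qquad f_2=(v_t,M_2),\qquad f_i=(L_i(z),M_i)\quad(3\le i\le k),\\
f_{k+j}=\bigl(P_j,\ (M_{h,k+j}(x_h))_{h\ne j}\bigr)\quad(1\le j\le t).
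\end{gather*}
Each map has $ab_1\cdots b_t$ possible values. We prescribe the values of two maps and show that exactly one block results.

For $f_i$ and $f_{i'}$ with $i,i'\le k$, every $x_h$ is determined. Then $u_t$ and $v_t$ are known relabellings of $L_1(z)$ and $L_2(z)$, so $z$ is determined.

For $f_i$ and $f_{k+j}$ with $i\le k$, every $x_h$ with $h\ne j$ is determined. Each of the $a$ triples in $P_j$ now gives one $z$ and, since $M_{j,i}(x_j)$ is prescribed, one $x_j$. On these $a$ candidates, each of $u_t$ and $v_t$ takes every value, by (S2). By (S1), $z$ runs through a level set of $L_1$ or of $L_2$, so each of $L_3,\dots,L_k$ takes every value too. Exactly one candidate therefore has the prescribed value of $f_i$.

For $f_{k+j}$ and $f_{k+l}$ with $j<l$, every $x_h$ with $h\ne j,l$ is determined, and choosing $x_j,x_l$ is equivalent to choosing $y_j,y_l$. By symmetry, suppose that $u_{l-1}$ is the constant coordinate on $P_l$. This prescribes $u_j$, which by (S2) selects one triple of $P_j$. That triple determines $y_j$ and $z$, and hence $v_{l-1}$. By (S1), this in turn selects one triple of $P_l$ and determines $y_l$.
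\end{proof}

\section{Schemes from Abelian Groups}

We make repeated use of two classical results.

\emph{K\"onig's theorem.} Suppose that in a bipartite multigraph each vertex on one side has degree $d$, and each vertex $g$ on the other side has degree $d\mu(g)$ for an integer $\mu(g)$. Then the edges can be coloured with $d$ colours so that each colour appears once at each vertex of the first side and $\mu(g)$ times at $g$. (Split $g$ into $\mu(g)$ vertices to reduce to the regular case.)

\emph{Hall's theorem} \cite{Hall}. Let $G$ be an abelian group of order $a$, and let $g_1,\dots,g_a\in G$, not necessarily distinct, have sum zero. Then there is an ordering $u_1,\dots,u_a$ of $G$ for which the elements $u_i+g_i$ are distinct.

Fix a latin square on $A$, regard its rows as permutations of $A$, and call these permutations \emph{values}. A multiset $\{g_1,\dots,g_a\}$ of values is \emph{resolvable} if the pairs $(i,u)\in\{1,\dots,a\}\times A$ can be partitioned into $a$ sets, on each of which $i$, $u$ and $g_i(u)$ are injective. A multiset of $a$ equal values is resolvable. The set of all values is resolvable if the square has an orthogonal mate.

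Usually $A$ is an abelian group $G$, and $g\in G$ stands for the value $u\mapsto u+g$. Then every multiset of size $a$ and sum zero is resolvable: take the sets $\{(i,u_i+w):1\le i\le a\}$, $w\in G$, with $u_i$ as in Hall's theorem.

We write $+$ and $-$ for union and difference of multisets. A list $(D_c)_{c\in A}$ of multisets of values is $r$-\emph{regular} if each $D_c$ has size $r$ and each value occurs $r$ times in all. By K\"onig's theorem, such a list forms the columns of an $r\times a$ array in which each row contains every value once.

\begin{lem}
\label{array}
Let $(D_c)$ be $r$-regular, and let $W$ be a multiset of $a+r$ values containing each $D_c$. If every $S_c=W-D_c$ is resolvable, then there is an $(a,a+r)$-scheme.
\end{lem}

\begin{proof}
Arrange the $D_c$ in an array as above, and let $\mu(g)$ be the multiplicity of $g$ in $W$. By an \emph{entry in column} $c$ we mean a member of $D_c$ or of $S_c$, counted with multiplicity. By a \emph{line} we mean a row of the array or one of the $S_c$. The lines partition the entries into sets of size $a$, and each column has $\mu(g)$ entries of value $g$.

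A \emph{colouring} assigns elements of $A$ to the entries so that each colour appears once on each line and $\mu(g)$ times on the entries of value $g$. K\"onig's theorem, applied to lines and values, provides a colouring. Now apply it to columns and colours. This splits the entries of value $g$ into $\mu(g)$ sets, each meeting every column and every colour once. Let $Y$ consist of all $a+r$ sets so obtained. For $y\in Y$, let $\pi_y$ be the common value of its entries, and let $\rho_y(c)$ be the colour of its entry in column $c$.

A triple $(y,u,c)$ is now the same thing as an entry paired with an element $u\in A$. For each row and each $u$, form a class by pairing $u$ with all entries of the row. For each $c$, a resolution of $S_c$ gives $a$ more classes. Condition (S1) is clear. In a class of the first kind $\pi_y(u)$ is injective because the values form a latin square, and in a class of the second kind it is injective by definition. Finally, each class uses every entry of one line exactly once, so $\rho_y(c)$ is injective on it.
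\end{proof}

The \emph{excess} of a regular list is $\sum_g(\nu(g)-1)$, where $\nu(g)$ is the largest multiplicity of $g$ in a single $D_c$.

\begin{lem}
\label{sums}
Let $G$ be an abelian group of order $a$. There is an $(a,a+r)$-scheme if $G$ has either
\begin{itemize}
\item[(a)] an $r$-regular list with equal sums and excess at most $r-1$; or
\item[(b)] an $(r-1)$-regular list with distinct sums and excess at most $1$.
\end{itemize}
\end{lem}

\begin{proof}
In case (a), some multiset of size $a+r-1$ contains every $D_c$. Add one more element so that the resulting multiset $W$ has the same sum as the $D_c$. Then every $S_c$ has sum zero, and Lemma~\ref{array} applies.

In case (b), let $\sigma_c$ be the sum of $D_c$ and let $x\le 1$ be the excess. For any $w\in G$, adjoining $w-\sigma_c$ to each $D_c$ gives an $r$-regular list with equal sums. There are at most $a(r-1)-x$ pairs $(c,w)$ with $w-\sigma_c\in D_c$. Hence some $w$ lies in at most $r-1-x$ of these pairs. Each pair raises the excess by at most one, so (a) holds.
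\end{proof}

One more device will be used when $|G|=2m$ and $G$ is partitioned into $m$ \emph{pairs} with a common sum. The \emph{incidence graph} of a $d$-regular list joins $D_c$ to a pair $P$ once for each member of $D_c$ lying in $P$. It has degrees $d$ and $2d$ on its two sides. A \emph{layer} assigns one pair to each $D_c$, using every pair twice. Adjoining a layer gives a $(d+2)$-regular list and changes all sums by the same amount. By K\"onig's theorem, the bipartite complement of any \emph{simple} graph with degrees $d$ and $2d$ on these vertices splits into $m-d$ layers.

\begin{prop}
\label{cases}
Let $a\ge 3$. There is an $(a,a+r)$-scheme in each of the following cases:
\begin{itemize}
\item[(i)] $r=a-1$ and $a\ne 6$;
\item[(ii)] $r$ is even and $2\le r\le a-1$;
\item[(iii)] $r$ is odd, $3\le r\le a-2$ and $a\not\equiv 2\pmod 4$;
\item[(iv)] $r=a+1$ and $a\not\equiv 2\pmod 4$.
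\end{itemize}
\end{prop}

\begin{proof}
(i) By \cite{BSP}, we may use a latin square with an orthogonal mate. Fix a value $g$, and let $W$ contain $g$ with multiplicity $a$ and every other value once. Let one $D_c$ consist of $a-1$ copies of $g$, and let each remaining $D_c$ be the set of values other than $g$. Then each $S_c$ is either the set of all values or $a$ copies of $g$, and Lemma~\ref{array} applies.

(ii) Let $G=\Z_a$ and $r=2s$. If $a=2m$, arrange the pairs $\{i,1-i\}$, $1\le i\le m$, in a cycle, and list each union of $s$ consecutive pairs twice. If $a=2m+1$, put $P_i=\{i,-i\}$ for $0\le i\le m$, where $P_0=\{0,0\}$. List the $m+1$ unions of $s$ consecutive terms of the cycle $(P_0,\dots,P_m)$, and the $m$ such unions for the cycle $(P_1,\dots,P_m)$. Both lists are $r$-regular, with equal sums and excess at most $1$. Apply Lemma~\ref{sums}(a).

(iii) Write $r=2s+3$. First let $a=2m+1$, so that $s\le m-2$, and keep the notation of (ii). Take the multisets
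\begin{align*}
&\{i,i+1\}+P_{i+2}+\dots+P_{i+s+1} &&(0\le i\le m),\\
&\{-i,-i-1\}+P_{i+2}+\dots+P_{i+s+1} &&(0\le i\le m-1),
\end{align*}
reading subscripts cyclically in $\{0,\dots,m\}$ in the first line and in $\{1,\dots,m\}$ in the second. The initial parts are the sets $\{g,g+1\}$, $g\in\Z_a$, so the list is $(r-1)$-regular and its sums $2g+1$ are distinct. The adjoined pairs avoid the initial part, so the only repetition is the one inside $P_0$. Apply Lemma~\ref{sums}(b).

Now let $a=2m$ be divisible by $4$, so that $s\le m-3$. Write $a=qn$ with $q\ge 4$ a power of $2$ and $n$ odd. On $G=\F_q\times\Z_n$ define $\theta(x,h)=(\omega x,h+1)$, where $\omega\in\F_q\setminus\{0,1\}$. Both $\theta$ and $g\mapsto g+\theta(g)$ are permutations. The map $\theta$ has no fixed point, except for $0$ when $n=1$. Hence the list of multisets $\{g,\theta(g)\}$ is $2$-regular, with distinct sums and excess at most $1$.

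Partition $G$ into the pairs with sum $(1,0)$. Exactly one member $D$ of the list is itself a pair $P$, and this gives a double edge $DP$ in the incidence graph. The only other double edge comes from $\{0,0\}$ when $n=1$. Choose an edge $D'P'$ with $D'$ not adjacent to $P$, taking $D'=\{0,0\}$ if $n=1$. Replace one copy of each of $DP$ and $D'P'$ by $DP'$ and $D'P$. The resulting graph is simple, so its complement splits into $m-2$ layers. Discard the layer containing $D'P'$, if there is one. Adjoining $s$ of the remaining layers creates no new repetition, and Lemma~\ref{sums}(b) applies.

(iv) Take $G$ and $\theta$ as just defined if $4\mid a$, and take $G=\Z_a$ and $\theta(g)=g+1$ if $a$ is odd. The multisets
$$G+\{g,\theta(g)\}-\{g+\theta(g)\}\qquad(g\in G)$$
form an $(a+1)$-regular list with equal sums. No multiplicity exceeds $2$, so the excess is at most $a=r-1$. Apply Lemma~\ref{sums}(a).
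\end{proof}

\section{The Singly Even Case}

Throughout this section $a=2m$ with $m\ge 5$ odd, $G=\Z_{2m}$, and $r$ is odd with $3\le r\le a-3$ or $r=a+1$. The elements of $G$ sum to $m$, so no $r$-regular list has equal sums. We confine this defect to one column and then repair it.

\begin{lem}
\label{defect}
There is an $r\times a$ array whose rows are permutations of $G$, with columns $D_c$ and two distinguished columns $c_0,c_1$, such that
\begin{itemize}
\item[(a)] the first two rows read $0,m$ in column $c_0$ and $m,0$ in column $c_1$;
\item[(b)] the sum of each other column differs by $m$ from the sum of column $c_0$;
\item[(c)] if $r\le a-3$, no column has a repetition, while if $r=a+1$, no multiplicity in a column exceeds $2$ and $D_{c_0}\supseteq G$.
\end{itemize}
\end{lem}

\begin{proof}
Let $H\cong\Z_m$ be the subgroup of even residues, and write $\bar h=h+m$ for $h\in H$. We need a cyclic ordering of $H\setminus\{0\}$ whose consecutive sums are again the elements of $H\setminus\{0\}$. Such orderings are due to Beals, Gallian, Headley and Jungreis \cite{BGHJ}. Explicitly, in $\Z_m$ list the even numbers in $(m/2,m)$ and then those in $(0,m/2)$, both increasing, followed by the odd numbers in $(0,m/2)$ and then those in $(m/2,m)$, both decreasing. The sums are $\pm4,\pm6,\dots,\pm(m-3)$ within the four runs and $\pm1,\pm2$ at the joins.

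Split this cycle into perfect matchings $\mathcal M_0$ and $\mathcal M_1$, with $\{-1,2\}\in\mathcal M_0$. There are $m-1$ ordered pairs $(x,y)$ with $\{x,y\}\in\mathcal M_0$, and one of them has $2x+y=0$. So we can choose $e\in H\setminus\{0\}$ different from all the elements $2x+y$. Consider the $2m$ triples
\begin{align*}
&(0,\ \bar0,\ e), &&(x,\ y,\ e-x-y)\quad\text{for }\{x,y\}\in\mathcal M_0,\\
&(-2h,\ \bar h,\ \overline{h+e})\quad\text{for }h\in H, &&(\bar x,\ \bar y,\ e-x-y)\quad\text{for }\{x,y\}\in\mathcal M_1.
\end{align*}
Each has three distinct entries. The triple $(0,\bar0,e)$, which will be column $c_0$, has sum $e+m$, and all the others have sum $e$. The last entries cover $G$ once, and they form the third row. The first two entries cover $G$ twice, so K\"onig's theorem arranges them into two rows. Let $c_1$ be the column $(0,\bar 0,\bar e)$. In these two rows $0$ and $\bar0=m$ appear only in columns $c_0$ and $c_1$. Thus (a) holds, after interchanging the rows if necessary.

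Now partition $G$ into the pairs $P(h)=\{h,\overline{-h}\}$, $h\in H$, each of sum $m$. We add $r-3$ rows by adjoining $(r-3)/2$ pairs to each column, which preserves (b). If $r=a+1$, give each column all pairs but one. Do this so that each pair is omitted twice and $P(0)$ is omitted from $c_0$ and $c_1$. Then (c) holds.

Suppose $r\le a-3$. A triple other than $c_0$ contains a pair exactly when it contains $\bar e$. Besides $c_1$, the triples containing $\bar e$ are
$$c_2=\{\bar e\}+P(-2e)\qquad\text{and}\qquad c_3=\{\bar e\}+P(-y),\quad\text{where }\{e,y\}\in\mathcal M_1.$$
Here $y\ne 0,-e$. So the double edges of the incidence graph are $c_0P(0)$, $c_1P(0)$, $c_2P(-2e)$ and $c_3P(-y)$. Replace one copy of each by the four edges
$$c_0P(-y),\qquad c_1P(-2e),\qquad c_2P(0),\qquad c_3P(0).$$
None of these was present, since $c_0$ meets only $P(0)$ and $P(e)$, $c_1$ meets only $P(0)$ and $P(-e)$, and $c_2,c_3$ avoid $P(0)$. The new graph is simple, has degrees $3$ and $6$, and contains all the original incidences. Its complement splits into $m-3$ layers, and adjoining $(r-3)/2$ of them gives (c).
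\end{proof}

\begin{prop}
\label{singly}
For $a$ and $r$ as above, there is an $(a,a+r)$-scheme.
\end{prop}

\begin{proof}
Take the array of Lemma~\ref{defect} and put $W=G+D_{c_0}$. By (c), $W$ contains every $D_c$. By (b), $S_c=W-D_c$ has sum zero for $c\ne c_0$. The exceptional multiset is $S_{c_0}=G$. We follow the proof of Lemma~\ref{array}, with two changes.

First, we choose a colouring in which six entries receive three colours $\alpha,\beta,\gamma$ as follows.
$$\begin{array}{c|ccc}
\text{value}&\text{row }1&\text{row }2&S_{c_0}\\ \hline
0&\alpha&\gamma&\beta\\
m&\gamma&\beta&\alpha
\end{array}$$
This pattern extends to a $2\times n$ latin rectangle, and hence to a latin square of order $n$, for $n=3$ and all $n\ge 5$. Call the rows and $S_{c_0}$ \emph{full} lines; each contains every value once.

If $r=a+1$, use such a square of order $a$ to colour $a$ full lines, including the three displayed. K\"onig's theorem then colours the remaining lines.

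If $r\le a-3$, use such a square of order $r$, indexed by the values in $D_{c_0}$ and by the following $r$ full lines: $S_{c_0}$ and rows $1,\dots,r-1$. Keep only its symbols $\alpha,\beta,\gamma$, and colour the corresponding entries. The other $a$ lines are row $r$, which contains $G-D_{c_0}$, and the $S_c$ with $c\ne c_0$, which contain $G-D_c$. The list $(G-D_c)_{c\in G}$ is $(a-r)$-regular and $a-r\ge 3$. So these lines contain three disjoint sets of entries, each having one entry per line and one of each value. Colour these sets $\alpha,\beta,\gamma$. Now each of the three colours appears once on every line and $\mu(g)$ times on the value $g$. K\"onig's theorem colours the remaining entries with the other $a-3$ colours.

Define $Y$, $\pi_y$ and $\rho_y$ from this colouring as before. The second change concerns the classes formed from rows $1$ and $2$ when $u$ is odd. In these classes, exchange the two entries in column $c_1$, and replace each entry in column $c_0$ by the entry of $S_{c_0}$ having the same colour. By Lemma~\ref{defect}(a) and the pattern above, each class retains every column, every value and every colour. So (S1) and (S2) still hold. All other classes from rows, and those from $S_c$ with $c\ne c_0$, are formed as before.

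The unused triples all lie in column $c_0$. There is one for each pair $(u,g)\in G\times G$, where $g$ denotes the value. For $g\ne0,m$, its colour is that of $g$ in $S_{c_0}$. For each $g\in\{0,m\}$, its colour is $\alpha$ for one parity of $u$ and $\beta$ for the other. Consider the set
$$T=\{(u,u):0\le u<m\}\cup\{(u,u+1):m\le u<2m\},$$
which comes from the usual near-transversal of the cyclic latin square. On $T$, both $u$ and $u+g$ are injective. Each $g\ne0,m$ occurs once, and $g=0$ occurs twice, with $u$ of opposite parities. Hence each translate $T+(w,wm)$, $w\in G$, contains every colour and satisfies (S1) and (S2).

The translates with $w$ even cover the pairs with $g=0$, those with $0<g<m$ and $u\equiv g\pmod 2$, and those with $m<g<2m$ and $u\not\equiv g\pmod 2$. Since $m$ is odd, the translates with $w$ odd cover exactly the remaining pairs. These $a$ classes complete the scheme.
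\end{proof}

\section{Products and Consequences}

We can now assemble the main result.

\begin{thm}
\label{main}
Let $a\ge 2$, and let $b_1,\dots,b_t$ be integers with $b_j\ge a$ and $b_j\ne a+1$. If $t\ge 2$, assume also that $a\ne 2,6$. Then
$$N(ab_1\cdots b_t)\ge\min\{N(a)+t,\ N(b_1),\dots,N(b_t)\}.$$
\end{thm}

\begin{proof}
If $a\in\{2,6\}$, then $t=1$, $N(a)=1$ and $ab_1\ne 2,6$, so the claim follows from \cite{BSP}. Assume that $a\ne2,6$.

The example in Section 2 and Propositions~\ref{cases} and~\ref{singly} give an $(a,b)$-scheme for $b=a$, for $a+2\le b\le 2a-1$, and for $b=2a+1$. The disjoint union of an $(a,b)$-scheme and an $(a,a)$-scheme is an $(a,a+b)$-scheme. Hence $(a,b)$-schemes exist for all $b\ge a$ other than $a+1$.

Let $\ell$ be the minimum in the statement. If $\ell\le N(a)$, the Kronecker product suffices. Otherwise put $t'=\ell-N(a)\le t$. Apply Construction~\ref{product} to $b_1,\dots,b_{t'}$ with $k=N(a)+2$. This gives $\ell$ MOLS of order $ab_1\cdots b_{t'}$, and the remaining factors are attached by Kronecker products.
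\end{proof}

\begin{cor}
\label{macneish}
Let $n=q_1\cdots q_t$, where $t\ge 2$ and $q_1<\dots<q_t$ are prime powers, and suppose that $n\ne q_1(q_1+1)$. Then $N(n)\ge q_1$. If $q_1\ge 3$, then moreover
$$N(n)\ge\min\{q_1+t-2,\ q_2-1\}.$$
\end{cor}

\begin{proof}
For the first claim, apply Theorem~\ref{main} with $a=q_1$ and the single factor $n/q_1$, noting that $N(n/q_1)\ge q_2-1\ge q_1$. If $q_2=q_1+1$, the second claim is the same as the first. Otherwise, apply the theorem with the $t-1$ factors $q_2,\dots,q_t$.
\end{proof}

\begin{ex}
Let $a=7$ and $b=11$, so that $r=4$. With $P_i=\{i,-i\}$ in $\Z_7$, the list in Proposition~\ref{cases}(ii) is
$$P_0+P_1,\quad P_1+P_2,\quad P_2+P_3,\quad P_3+P_0,\quad P_1+P_2,\quad P_2+P_3,\quad P_3+P_1.$$
Take $W=\Z_7+\{0,0,0,0\}$. The complement of the first multiset is $\{0,0,0,2,3,4,5\}$. These are the differences $\tau(u)-u$ of the permutation $\tau=(0\,3)(4\,6)$, whose translates give a resolution. The other complements are handled in the same way, and we obtain a $(7,11)$-scheme. Construction~\ref{product} now combines a TD$(8,7)$ and a TD$(9,11)$ into a TD$(9,77)$. Thus $N(77)\ge 7$.
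\end{ex}

Table~\ref{bounds} gives a sample of the resulting bounds. For two factors, the earlier value is MacNeish's, which to our knowledge is the best previously recorded at these orders; compare \cite{Handbook,Rosin}. For three factors, the earlier value is that of \cite{DL}. We also obtain $N(17\cdot 2^9)\ge 17$, a case noted in \cite{DL} as being out of reach of Theorem~\ref{DL}.

\begin{table}[ht]
$$\begin{array}{rcr|c|c}
\text{factorization}&&n&\text{earlier bound}&N(n)\ge\\ \hline
7\times 11&=&77&6&7\\
8\times 11&=&88&7&8\\
9\times 11&=&99&8&9\\
8\times 13&=&104&7&8\\
9\times 13&=&117&8&9\\
11\times 13&=&143&10&11\\
13\times 17&=&221&12&13\\
17\times 19&=&323&16&17\\ \hline
8\times 11\times 13&=&1144&8&9\\
17\times 19\times 23&=&7429&17&18\\
17\times 19\times 29&=&9367&17&18\\
16\times 19\times 31&=&9424&16&17
\end{array}$$
\caption{Some lower bounds from Theorem~\ref{main}.}
\label{bounds}
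\end{table}

We end with the case that remains. One would like \eqref{two} to hold for all $2\le a\le b$ apart from $(a,b)=(2,3)$, and we have not proved this for $b=a+1$. Our use of Hall's theorem breaks down there, because a $1$-regular list cannot have equal sums. By Construction~\ref{product}, it would be enough to find an $(a,a+1)$-scheme by other means.

For MacNeish's bound, the gap affects only products of two consecutive prime powers. Among these, $6$ is a true exception, and the bound is known to be exceeded at $12$, $20$ and $56$ \cite{Handbook} and at $72$ \cite{Rosin}. The first orders left undecided are $272=16\cdot17$ and $992=31\cdot 32$.

\end{document}
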